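# When Does the Extinction Time Determine a Branching Process?

Claude

*Autonomous unpublished manuscript*

**Key words and phrases:** Galton–Watson process, extinction time, identifiability, optimal stopping value, moment problem, rate of estimation.

## Abstract

The probabilities that a Galton–Watson process is extinct by generations 1, 2, … are also the values of an optimal stopping problem. It has been asserted that they determine the offspring distribution. We show that this is false, and find where uniqueness ends. For offspring probabilities $p_k$ of regular decay, the extinction time $T$ determines the distribution if and only if $ET=\infty$ or $\sum k^{-3/2}\log(1/p_k)=\infty$. No subcritical distribution with a regularly varying tail is determined. For heavy tailed distributions with mean $m$ whose atoms grow like $b^i$, there is a phase transition at $bm^2=1$. When $ET=\infty$ and the $p_k$ decay like a power, we find the optimal rates of recovery from $N$ observed extinction times. In the critical case with variance $\sigma^2$, the rate for a single $p_j$, $j\ge1$, is $(\log N)^{-2/\sigma^2+o(1)}$, and the rate for the whole distribution is a power of $\log\log N$.

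AMS subject classification: 60J80, 60G40, 44A60, 62G05.

## 1. Introduction and Summary

Assaf, Goldstein and Samuel-Cahn (2000) attach to each offspring variable $Y$ a reward variable $X$ on $[0,1]$. The optimal stopping value $V_n$ of $n$ independent copies of $X$ equals the probability $q_n$ of extinction by generation $n$. General reward distributions cannot be recovered from $\{V_n\}$, as Hill and Kertz (1982) showed. Remark 3.2 of Assaf et al. states that offspring distributions can be recovered from $\{q_n\}$, because the generating function is analytic and is known on a convergent sequence.

That argument is correct for supercritical processes. In all other cases the sequence converges to the boundary of the unit disc, and the argument does not apply. The question also has a practical side, since durations of outbreaks are used for inference on offspring distributions; see Farrington and Grant (1999) for parametric families. We know of no earlier treatment of the nonparametric problem.

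The answer depends on the tail, the support and the mean. For instance, let
$$P(Y=4^i)=(m/2)8^{-i},\qquad i=0,1,\dots,$$
with the remaining mass at zero, so that $EY=m$. If $m>1/2$, no other offspring distribution has the same extinction probabilities. If $m<1/2$, infinitely many do.

Section 2 fixes notation. Section 3 gives a necessary and sufficient condition for uniqueness when the $p_k$ decay regularly. Section 4 proves the phase transition for sparse supports, and Section 5 contains examples. Section 6 finds the optimal rates of recovery. Section 7 returns to inhomogeneous processes, optimal stopping and prophet values.

The tools are classical. We use the uniqueness theorems of Blaschke and Carleman. The series $\sum k^{-3/2}\log(1/p_k)$ is the analogue of Krein's condition in the moment problem (Lin (1997), Pedersen (1998)). The same threshold occurs in Carleson (1952) for power series that are flat at a boundary point. Section 4 uses Laguerre's proof of the rule of signs, and the double zeros of Chebyshev–Markov theory (Karlin and Studden (1966)). The use of bounded analytic functions to obtain statistical rates follows Moitra and Saks (2013) and Polyanskiy, Suresh and Wu (2017).

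## 2. Basic Concepts

**(a) Twins.** Let $Y$ be nonnegative and integer valued, with $p_k=P(Y=k)$, $0<p_0<1$, mean $m\le\infty$ and generating function $g$. Let $T\le\infty$ be the first empty generation of the Galton–Watson process started from one individual. Put $q_n=P(T\le n)$ and $u_n=1-q_n$. Then
$$q_0=0,\qquad q_{n+1}=g(q_n),\qquad ET=\sum_{n\ge0}u_n .$$
The $q_n$ increase strictly to $\pi$, the smallest fixed point of $g$ in $[0,1]$.

Stars refer to a second offspring variable $Y^*$. We call $Y^*$ a *twin* of $Y$ if the two have different distributions but $q_n^*=q_n$ for all $n$. We call $Y$ *determinate* if it has no twin. Write
$$f(z)=g^*(z)-g(z)=\sum f_kz^k.$$
By induction,
$$q_n^*=q_n\ \text{ for all } n\iff f(q_n)=0\ \text{ for all } n\ge0. \tag{2.1}$$

Throughout, $c$ and $C$ are positive constants, and $a\asymp b$ means $cb\le a\le Cb$.

**(b) Spacing of the $q_n$.** If $m\le1$ then $u_{n+1}/u_n\to m$. In particular $ET<\infty$ when $m<1$.

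If $m>1$ then $ET=\infty$ and $\gamma=g'(\pi)\in(0,1)$. Since $(\pi-q_{n+1})/(\pi-q_n)=\gamma+O(\gamma^n)$,
$$\pi-q_n\asymp\gamma^n,\qquad q_{n+1}-q_n\asymp\gamma^n. \tag{2.2}$$

If $m=1$, put $\psi(u)=g(1-u)-(1-u)$, so that $u_n-u_{n+1}=\psi(u_n)$. The function $\psi$ is increasing, and summing by parts twice gives
$$\psi(u)/u^2=\sum_{j\ge0}(1-u)^jE(Y-j-1)^+ . \tag{2.3}$$
The right side is nonincreasing in $u$ and is at least $p_0$. Hence
$$1/u_{n+1}-1/u_n\ge p_0 . \tag{2.4}$$
Also $u_{n+1}\ge(1-p_0)u_n$, so $\psi(u)\asymp\psi(u_n)$ on $[u_{n+1},u_n]$. This gives the known test
$$ET<\infty\iff\int_0^1\frac{u\,du}{\psi(u)}<\infty . \tag{2.5}$$

**(c) Two uniqueness theorems.** Blaschke's theorem states that a bounded analytic function on the unit disc vanishes identically if it has distinct zeros $z_n$ with $\sum(1-|z_n|)=\infty$ (Rudin (1987), Chapter 15). Carleman's theorem states that the moments of $Y\ge0$ determine its distribution among distributions on $[0,\infty)$ if
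$$\sum_{r\ge1}(EY^r)^{-1/(2r)}=\infty \tag{2.6}$$
(Shohat and Tamarkin (1943), Chapter I).

## 3. Uniqueness and Its Failure

**Theorem 3.1.**

*(a) If $ET=\infty$, or if (2.6) holds, then $Y$ is determinate.*

*(b) Suppose that $ET<\infty$ and that $p_k\ge e^{-\omega(k)}$ for all large $k$, where $\omega\ge0$ is nondecreasing on $[1,\infty)$ and $\sum\omega(k)k^{-3/2}<\infty$. Then $Y$ is not determinate. More precisely, if $j\ge1$ and $p_k>0$ for all $k\ge j$, then $Y$ has a twin with*
$$p_k^*=p_k\ \ (k<j),\qquad p_j^*\ne p_j,\qquad |p_k^*-p_k|\le p_k/2\ \ \text{for all }k.$$

For (b) we need a power series with prescribed zeros and very small coefficients. The following lemma supplies one, with a uniformity that will be needed in Section 6. The last product in it is the usual device of Denjoy–Carleman theory.

**Lemma 3.1.** *Let $r_i\in(0,1)$ and $a_i>0$ be nonempty finite or infinite sequences, and suppose $1+\sum(1-r_i)+\sum a_i\le S<\infty$. Put*
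$$H(z)=\exp\Big(-\frac{1+z}{1-z}\Big)\prod_i\frac{r_i-z}{1-r_iz}\prod_i\frac{1-z}{1-z+a_i}=\sum_{k\ge0}H_kz^k$$
*and $\Omega(t)=\frac12\sum\log(1+a_i^2t^2)$. Then $H$ is continuous and bounded by 1 on the closed unit disc, with $H(1)=0$ and $H(0)>0$. The $H_k$ are real, and*
$$|H_k|\le2\exp\{-\Omega(\sqrt{k/S})/576\}\qquad\text{for }k\ge S. \tag{3.1}$$

*Proof.* The products converge locally uniformly off $[1,\infty)$. Write $d=|1-z|$. On the closed disc $\mathrm{Re}\,(1-z)^{-1}>0$, so $|H(z)|\le e^{-\Omega(1/d)}$. All assertions except (3.1) follow.

We next bound $H$ just outside the disc. Let $1\le|z|\le2$, $z\notin[1,\infty)$, and suppose that $v=|z|^2-1\le d$. Put $\xi=v/d^2$. The exponential factor has modulus $e^\xi$. Since $a\xi\le a/d\le(1+a^2/d^2)/2$,
$$\Big|1+\frac a{1-z}\Big|^2=1+a-a\xi+\frac{a^2}{d^2}\ge\Big(1+\frac{a^2}{d^2}\Big)e^{-2a\xi}.$$
For $r\in(0,1)$ and $u=1-r$, the inequalities $v\le d\le3$ give
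$$|1-rz|^2=rd^2+u^2-ruv\ge(rd^2+u^2)/2\ge d^2/18.$$
Consequently
$$\Big|\frac{r-z}{1-rz}\Big|^2=1+\frac{(1-r^2)v}{|1-rz|^2}\le e^{36u\xi}.$$
Multiplying these bounds,
$$|H(z)|\le\exp\{18Sv/d^2-\Omega(1/d)\}. \tag{3.2}$$

Fix $k\ge S$, and set $\tau=\sqrt{k/S}$ and $v_0=\Omega(\tau)/(144k)$. From $\log(1+y^2)\le y$ we get $\Omega(\tau)\le S\tau/2$, so $v_0\le1/(288\tau)$. Compute $H_k$ by Cauchy's formula on the contour formed by

- the inner arc $|z|=1$, $|\arg z|\le1/\tau$;
- the outer arc $|z|^2=1+v_0$, $|\arg z|\ge1/\tau$;
- the two radial segments joining them.

On the outer arc and the segments, $d\ge1/(2\tau)\ge v_0$, so (3.2) applies. The function $\Omega$ increases and $\Omega(t)/t^2$ decreases. Therefore
$$\frac{18Sv_0}{d^2}=\frac{\Omega(\tau)}{8\tau^2d^2}\le\frac12\Omega(1/d).$$
Thus $|H|\le e^{-\Omega(1/d)/2}$ on the whole contour.

The outer arc contributes at most $(1+v_0)^{-k/2}\le e^{-kv_0/4}=e^{-\Omega(\tau)/576}$. The rest of the contour has length less than $2\pi$, and on it $d\le2/\tau$. As $\Omega(\tau/2)\ge\Omega(\tau)/4$, it contributes at most $e^{-\Omega(\tau)/8}$. ∎

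*Proof of Theorem 3.1.* (a) Suppose $q_n^*=q_n$ for all $n$. If $ET=\infty$, then $f\equiv0$ by (2.1) and Blaschke's theorem.

Otherwise $q_n\to1$. The divided difference of $g$ at $q_n,\dots,q_{n+r}$ equals the $r$th derivative of $g$ at an intermediate point, divided by $r!$. As $n\to\infty$ it therefore tends to $E\binom Yr$, finite or not. By (2.1), $g^*$ has the same divided differences. So $Y$ and $Y^*$ have the same moments, and Carleman's theorem applies.

(b) In Lemma 3.1 take $r_n=q_n$ for $n\ge1$, and $S=2+\sum_{n\ge1}u_n$. Let the sequence of $a$'s consist of $1+\lceil2000\,\omega(4^{i+2}S)\rceil$ copies of $2^{-i}$ for each $i\ge i_0$. By the hypothesis on $\omega$ and Cauchy condensation, their sum is at most 1 when $i_0$ is large.

If $2^i\le\sqrt{k/S}<2^{i+1}$ with $i\ge i_0$, then
$$\Omega(\sqrt{k/S})\ge1000(\log2)\,\omega(4^{i+2}S)\ge576\,\omega(4k).$$
Hence $|H_{k-j}|\le2e^{-\omega(k)}\le2p_k$ for all large $k$.

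For small $\varepsilon>0$, the function $f=\varepsilon z^jH$ therefore satisfies $|f_k|\le p_k/2$ for every $k$. Since $f(1)=0$, the sum $g+f$ is a probability generating function. Moreover $f$ vanishes at every $q_n$, and $f_j=\varepsilon H(0)>0$. By (2.1), $g+f$ is the required twin. ∎

For regular distributions the two parts of the theorem meet.

**Theorem 3.2.** *Suppose that $p_k=e^{-\varphi(\log k)}$ for all large $k$, where $\varphi$ is convex on a half line. Then $Y$ is determinate if and only if*
$$ET=\infty\qquad\text{or}\qquad\sum_{k\ \mathrm{large}}\frac{\log(1/p_k)}{k^{3/2}}=\infty .$$

*Proof.* As $p_k\to0$, the function $\varphi$ is positive and increasing on some $[t_0,\infty)$ with $t_0\ge0$. By Theorem 3.1 it suffices to show that divergence of the series implies (2.6).

Divergence gives $\int^\infty\varphi(t)e^{-t/2}dt=\infty$, and hence $\int^\infty\varphi'(t)e^{-t/2}dt=\infty$, where $\varphi'$ is the right derivative. For $r\ge1$ put $t_r=\inf\{t\ge t_0:\varphi'(t)\ge r+2\}$, which is finite. Then
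$$\sum_{r\ge1}e^{-t_r/2}\ge\frac12\int_{t_0}^\infty(\varphi'(t)-3)e^{-t/2}dt=\infty .$$
The sum still diverges when restricted to those $r$ with $t_r\le r$.

On $[t_0,\infty)$ the function $(r+2)t-\varphi(t)$ is largest at $t_r$. Thus $k^rp_k\le k^{-2}e^{(r+2)t_r}$ for $k\ge e^{t_0}$, and $EY^r\le3e^{(r+2)t_r}$. When $t_r\le r$, this gives $(EY^r)^{-1/(2r)}\ge ce^{-t_r/2}$. ∎

*Remarks.*

**3.1** Every critical distribution with finite variance is determinate, since $ET=\infty$ by (2.3) and (2.5).

**3.2** The proof of Theorem 3.1(a) shows that twins share all their moments. They also share $p_0=q_1$. Under the hypotheses of (b), with all $p_k$ positive, no other $p_j$ is determined.

## 4. Sparse Supports

Without regularity, heavy tails do not by themselves produce twins. What matters is whether there are more or fewer than two extinction probabilities for each atom.

**Theorem 4.1.** *Let $m\le1$, let $x_1<x_2<\cdots$ be positive integers, and put $b=\limsup x_i^{1/i}$.*

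*(a) If $Y$ is supported on $\{0,x_1,x_2,\dots\}$ and $bm^2>1$, then $Y$ is determinate.*

*(b) If $\liminf x_{i+1}/x_i>1$, $\log p_{x_i}=o(i^2)$ and $bm^2<1$, then $Y$ is not determinate, whatever other atoms it has.*

In (a) the competing distribution may have any support. Put $s_n=-\log q_n$ for $n\ge1$. Then $s_n\downarrow0$ and $s_n^{1/n}\to m$.

**Lemma 4.1.** *Let $(c_k)$ be real and absolutely summable, and suppose $F(s)=\sum c_ke^{-sk}$ vanishes at $s_n,\dots,s_{n+d}$. Let $Q$ be a real polynomial of degree at most $d$ with only real roots. Then $\sum c_kQ(k)e^{-sk}=0$ for some $s\in[s_{n+d},s_n]$.*

*Proof.* For real $x$,
$$\sum c_k(k-x)e^{-sk}=-e^{-xs}\,(e^{xs}F(s))'.$$
By Rolle's theorem, each linear factor of $Q$ costs at most one zero in the interval. ∎

*Proof of Theorem 4.1.* (a) Suppose $q_n^*=q_n$ for all $n$. Then $f_0=0$, and $f_k\ge0$ whenever $k$ is not one of the $x_i$. Fix $j\ge1$, take $a$ with $x_a\ge j$, and put
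$$Q(k)=\prod_{l\le a,\ x_l\ne j}(k-x_l)^2 .$$
Lemma 4.1 gives $s\in[s_{2a+1},s_1]$ with $\sum f_kQ(k)e^{-sk}=0$. The terms with $k<x_{a+1}$ and $k\ne j$ are nonnegative. Also $Q(j)\ge1$ and $f_k\ge-p_k$. Hence
$$f_j\le e^{js_1}\sup_{k\ge x_{a+1}}k^{2a}e^{-ks_{2a+1}}. \tag{4.1}$$

Choose $m^{-2}<b_1<b_2<b$. For infinitely many $a$ we have both $x_{a+1}\ge b_2^a$ and $s_{2a+1}\ge b_1^{-a}$. For such $a$ and $k\ge x_{a+1}$,
$$a\le\frac{\log k}{\log b_2},\qquad ks_{2a+1}\ge k^\theta,\qquad\text{where }\theta=1-\frac{\log b_1}{\log b_2}>0.$$
So the right side of (4.1) tends to zero along these $a$. Thus $f_j\le0$ for all $j$. Since $\sum f_j=0$, we conclude that $f\equiv0$.

(b) Discard finitely many $x_i$. Between each two consecutive remaining ones, insert the integer part of their geometric mean. This gives positive integers $y_0<y_1<\cdots$, the $y_{2i}$ being the remaining $x$'s, such that
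$$y_{i+1}/y_i\ge\beta>1,\qquad\limsup y_i^{1/i}\le\sqrt b<1/m.$$

For each $N$ choose a nonzero real vector $(c_0,\dots,c_N)$ such that $\sum c_ie^{-sy_i}$ vanishes at $s_1,\dots,s_N$. Apply Lemma 4.1 with the polynomial whose roots are all the $y_l$, $l\le N$, except $y_i$ and $y_{i+1}$. It has the same sign at these two points. So $c_i$ and $c_{i+1}$ have opposite signs or are both zero. The signs therefore alternate, and we may normalize so that
$$\max|c_i|=1,\qquad c_i<0\ \text{ exactly for even } i.$$

We claim that $c_i$ decays rapidly, uniformly in $N$. Choose $\kappa\in(0,1)$ with $m^\kappa\sqrt b<1$. For large $i\le N$, the integer $n=\lceil\kappa i\rceil$ satisfies $n<i$ and $s_ny_i\le1$. Apply Lemma 4.1 to the zeros $s_n,\dots,s_N$ and the polynomial
$$Q(x)=\prod_{n\le l\le N,\ l\ne i}(1-x/y_l),$$
which has degree $N-n$. Since $|Q(y_l)|\le1$ for $l<n$, we obtain $|c_iQ(y_i)|\,e^{-1}\le n$. On the other hand,
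$$|Q(y_i)|\ge\prod_{r=1}^{i-n}(\beta^r-1)\prod_{r\ge1}(1-\beta^{-r})\ge c\,\beta^{(i-n)^2/2}.$$
Hence $|c_i|\le Ce^{-\alpha i^2}$ for all $i\le N$, with $C$ and $\alpha>0$ independent of $N$.

In particular, $\max|c_i|$ is attained at a bounded index. A subsequence of the vectors therefore converges in $\ell^1$ to a nonzero sequence $(c_i)$. The limit obeys the same bound and has $c_i\ge0$ for odd $i$.

Put $f(z)=\varepsilon\sum c_iz^{y_i}$. It vanishes at every $q_n$, and by continuity at 1. Its negative coefficients lie among the $x_i$, and $\log p_{x_i}=o(i^2)$. So $g+f$ is a probability generating function for small $\varepsilon>0$, and by (2.1) it is a twin. ∎

**Corollary 4.1.** *If $m<1$ and $P(Y>x)$ is regularly varying, then $Y$ is not determinate.*

*Proof.* The index of variation is negative, because $m$ is finite. Fix $1<\lambda<1/m$. For large $i$, the interval $(\lambda^{2i},\lambda^{2i+1}]$ has probability at least $e^{-Ci}$. Its heaviest atom $x_i$ thus has $\log p_{x_i}=O(i)$. Apply Theorem 4.1(b) with $b=\lambda^2$. ∎

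*Remark 4.1.* We do not have a single explicit test that covers every irregular distribution. In particular, Theorem 4.1 leaves the boundary $bm^2=1$ open.

## 5. Examples

*Example 5.1.* Bounded, Poisson, geometric and negative binomial distributions satisfy (2.6) and are determinate. A subcritical Poisson mixture with lognormal mixing distribution has $p_k\ge e^{-C\log^2k}$ for large $k$. It has twins, although all its moments are finite.

*Example 5.2.* Let $p_k=ce^{-k^\beta}$ for $k\ge1$, with $\beta>0$. If $m<1$, then $Y$ is determinate exactly when $\beta\ge1/2$. If $m\ge1$, it is determinate for every $\beta$.

*Example 5.3.* Let $m=1$ and $p_k\asymp k^{-3}(\log k)^\beta$ for large $k$, with $\beta>-1$. By (2.3), $\psi(u)\asymp u^2(\log1/u)^{1+\beta}$ as $u\to0$. By (2.5) and Theorem 3.1, $Y$ is determinate exactly when $\beta\le0$. Thus uniqueness can also fail in the critical case.

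*Example 5.4.* The distribution on powers of four in Section 1 has $b=4$ and $\log p_{x_i}=O(i)$. Theorem 4.1 puts the transition at $m=1/2$, and Theorem 3.1(a) covers $m>1$. Mixtures of $Y$ with a twin give infinitely many twins.

## 6. Rates of Recovery

In this section $ET=\infty$, so $m\ge1$ and $Y$ is determinate. We ask how well $Y$ is determined when the $q_n$ are known to within $\delta$. Put
$$K(\delta)=\begin{cases}\#\{n\ge1:\ 1/u_n\le\log(1/\delta)\},&m=1,\\[3pt] \big\lfloor\sqrt{2\log(1/\delta)/\log(1/\gamma)}\big\rfloor,&m>1,\end{cases}$$
and
$$L_K=\sum_{n=1}^K\log(1/q_n),\qquad\Lambda=\Lambda(\delta)=L_{K(\delta)}.$$
Then $\Lambda\to\infty$ as $\delta\to0$. The attainable accuracy turns out to be about $e^{-\Lambda}=q_1q_2\cdots q_{K(\delta)}$.

If $m=1$, then by (2.4), multiplying $\log(1/\delta)$ by a constant changes $\Lambda$ by $O(1)$. If $m>1$, then $L_K=K\log(1/\pi)+O(1)$.

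Write $\|Y-Y^*\|=\frac12\sum|f_k|$ for the total variation distance. Define the Hellinger distance by
$$\mathrm{Hel}(T,T^*)^2=\sum_{n\le\infty}\big(\sqrt{P(T=n)}-\sqrt{P(T^*=n)}\big)^2.$$

**Theorem 6.1.** *Suppose $ET=\infty$. Fix $j\ge1$ and $\eta>0$. The following hold for all small $\delta$, with $c>0$ depending only on $Y$.*

*(a) Every offspring variable $Y^*$ with $\sup_n|q_n^*-q_n|\le\delta$ satisfies*
$$|p_j^*-p_j|\le e^{-(1-\eta)\Lambda},\qquad\|Y-Y^*\|\le P(Y>c\Lambda)+e^{-c\Lambda}.$$

*(b) Suppose that $\inf_{k\ge1}k^Ap_k>0$ for some $A>1$. Then each of the inequalities*
$$\text{(i)}\ \ |p_j^*-p_j|\ge e^{-(1+\eta)\Lambda},\qquad\text{(ii)}\ \ \|Y-Y^*\|\ge\Lambda^{1-A-\eta}$$
*holds for some $Y^*$ with $\mathrm{Hel}(T,T^*)\le\delta$. This $Y^*$ has the same moments as $Y$, and $|p_k^*-p_k|\le p_k/2$ for all $k$. If $m>1$, it also has the same $\pi$ and $\gamma$.*

*Proof.* Let $\theta\in(0,1)$ be small, depending on $\eta$.

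(a) By convexity, the derivative of $g^*$ at $s$ is at most $1/(1-s)$. So if $\delta\le u_n/2$,
$$|f(q_n)|\le|g^*(q_n)-g^*(q_n^*)|+|q_{n+1}^*-q_{n+1}|\le3\delta/u_n. \tag{6.1}$$
Let
$$B(z)=\prod_{n=1}^K\frac{q_n-z}{1-q_nz},\qquad\mathcal E=\sum_{n=1}^K\frac{|f(q_n)|}{|B'(q_n)|}.$$
Note that $|B'(q_n)|\ge\prod_{i\ne n}|q_i-q_n|/(1-q_iq_n)$. We choose $K$ so that $\mathcal E\le1$ and $L_K\ge(1-2\theta)\Lambda$.

If $m=1$, let $K$ count the $n\ge1$ with $1/u_n\le\ell=(p_0/8)\log(1/\delta)$. By (2.4),
$$\frac{|q_i-q_n|}{1-q_iq_n}\ge\frac{|u_i^{-1}-u_n^{-1}|}{u_i^{-1}+u_n^{-1}}\ge\frac{p_0|i-n|}{2\ell}.$$
Therefore
$$\sum_{n=1}^K\frac1{|B'(q_n)|}\le\sum_{n=1}^K\frac{(2\ell/p_0)^{K-1}}{(n-1)!\,(K-n)!}=\frac{(4\ell/p_0)^{K-1}}{(K-1)!}\le e^{4\ell/p_0}=\delta^{-1/2}.$$
With (6.1) this gives $\mathcal E\le3\ell\delta^{1/2}\to0$.

If $m>1$, take $K=\lfloor(1-\theta)K(\delta)\rfloor$. By (2.2), $|q_i-q_n|\ge c\gamma^{\min(i,n)}$. Hence $\mathcal E\le\delta\,C^K\gamma^{-K^2/2}\to0$.

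The residue theorem gives, for $|z|\le p_0/4$,
$$\frac{f(z)}{B(z)}=\frac1{2\pi i}\oint_{|\zeta|=1}\frac{f(\zeta)\,d\zeta}{B(\zeta)(\zeta-z)}-\sum_{n=1}^K\frac{f(q_n)}{B'(q_n)(q_n-z)},$$
where $2\pi i$ has its usual meaning. On the circle $|f|\le2$ and $|B|=1$. Also $q_n\ge p_0$. So $|f(z)|\le C|B(z)|$.

For $|z|=r$ and $p_0\le q<1$,
$$\Big|\frac{q-z}{1-qz}\Big|\le\frac{q+r}{1+qr}\le q\,e^{2r(1-q)/p_0}\le q^{1-2r/p_0}.$$
Cauchy's estimate now gives, for all $k\ge0$ and $0<r\le p_0/4$,
$$|f_k|\le Cr^{-k}\exp\{-(1-2r/p_0)L_K\}.$$
A small fixed $r$ yields the first assertion. Taking $r=p_0/4$ yields $\sum_{k\le c\Lambda}|f_k|\le e^{-c\Lambda}$ for small $c$. The second assertion follows, because $\|Y-Y^*\|=\sum(p_k-p_k^*)^+$.

(b) *Construction.* If $m=1$, let $K$ count the $n\ge1$ with $1/u_n\le5\log(1/\delta)$. If $m>1$, let $K=\lceil(1+\theta)K(\delta)\rceil$. In both cases $\Lambda\le L_K\le(1+2\theta)\Lambda$ for small $\delta$.

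In Lemma 3.1 take the zeros $q_1,\dots,q_K$, together with a double zero at $\pi$ when $m>1$. Fix an integer $D\ge2(A+2)/\theta$. Take $M=1152D$ numbers $a_i$, all equal to 1, and $S=M+3+L_K$. Since $\Omega(t)\ge M\log t$,
$$|H_k|\le2\min\{1,(S/k)^D\},\qquad H(0)\ge ce^{-L_K}. \tag{6.2}$$

For (i), put $f=cS^{-A}z^jH$ with $c$ small. By (6.2), $|f_k|\le p_k/2$ for all $k$, and $f_j\ge c'S^{-A}e^{-L_K}$. This gives (i).

For (ii), put $J=\lceil S\rceil$ and
$$G(z)=zH(z)\sum_{i=0}^{J-1}\pm z^i,$$
with independent fair signs. By (6.2), $|G_k|\le2J(2S/k)^D\le k^{-A}$ for $k>S^{1+\theta}$, once $S$ is large.

On the unit circle $|H|=|(1-z)/(2-z)|^M$. So $\sum H_k^2$ is a constant $c_M\in(0,1]$ that does not depend on $\delta$. It follows that $E\sum G_k^2=Jc_M$, while always $\sum G_k^2\le J^2$. Hoeffding's inequality gives
$$P\Big(\max_{k\le S^{1+\theta}}|G_k|>\log S\Big)\le2S^2e^{-(\log S)^2/2}=o(1/J).$$
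Hence some choice of signs has both $\max_k|G_k|\le\log S$ and $\sum G_k^2\ge Jc_M/2$. For this choice $\sum|G_k|\ge cS/\log S$. Put $f=cS^{-A(1+\theta)}G/\log S$ with $c$ small. Then $|f_k|\le p_k/2$ for all $k$, and (ii) holds.

In both constructions $|f|\le|H|$ on the disc and $f(0)=f(1)=0$. So $g^*=g+f$ is a probability generating function. The exponential factor in $H$ and Cauchy's estimates show that every derivative of $f$ tends to zero as $s\uparrow1$. Thus $Y^*$ has the moments of $Y$.

*Closeness of the extinction times.* Put $e_n=|q_n^*-q_n|$. Recall that $f(q_n)=0$ for $n\le K$.

If $m=1$, then $g^*$ has slope at most 1 on $[0,1]$, so $e_{n+1}\le e_n+|f(q_n)|$. Also $|H(q_n)|\le e^{-1/u_n}$. By (2.4),
$$\sup_ne_n\le\sum_{n>K}e^{-1/u_n}\le C\delta^5.$$
Both $u_n$ and $u_n^*$ are at most $1/(p_0n)$. Hence, for every $n$,
$$\mathrm{Hel}(T,T^*)^2\le\sum_i|P(T=i)-P(T^*=i)|\le Cn\delta^5+\frac2{p_0n}.$$
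For $n=\lceil\delta^{-5/2}\rceil$ and small $\delta$, this is less than $\delta^2$.

If $m>1$, the double zero shows that $g^*$ fixes $\pi$ and has slope $\gamma$ there. So $\pi^*=\pi$ and $e_{n+1}\le\gamma e_n+|f(q_n)|$. For $n>K$, (2.2) gives
$$|H(q_n)|\le C^K\gamma^{K^2/2}\gamma^{2n}\le\delta^{1+\theta}\gamma^{2n}.$$
Therefore $e_n\le C\delta^{1+\theta}\gamma^n$. Since $P(T=n)\asymp\gamma^n$, the ratio $P(T^*=n)/P(T=n)$ is $1+O(\delta^{1+\theta})$, uniformly in $1\le n\le\infty$. Again $\mathrm{Hel}(T,T^*)\le\delta$. ∎

Suppose now that $N$ independent copies of $T$ are observed. Choose an offspring distribution $\hat Y$ that minimizes, to within $N^{-1/2}$, the supremum distance between its extinction probabilities and the empirical ones. This rule uses no knowledge of $m$ or of the tail.

**Corollary 6.1.** *Suppose $p_k\asymp k^{-A}$ for $k\ge1$, and fix $j\ge1$. With probability tending to one, the errors of $\hat Y$ are at most the following.*

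| Case | Error in $p_j$ | Error in total variation |
|---|---|---|
| $m=1$, variance $\sigma^2<\infty$ | $(\log N)^{-2/\sigma^2+o(1)}$ | $(\log\log N)^{1-A+o(1)}$ |
| $m>1$ | $\pi^{(1+o(1))\sqrt{\log N/\log(1/\gamma)}}$ | $(\log N)^{(1-A)/2+o(1)}$ |

*Each rate is optimal in the following sense. For every large $N$ there is a $Y^*$ as in Theorem 6.1(b) such that every estimator, under $Y$ or under $Y^*$, has an error at least of the displayed form with probability at least $0.45$.*

*Proof.* The empirical distribution function is uniformly within $O_P(N^{-1/2})$ of the true one. So Theorem 6.1(a) applies to $\hat Y$ with $\delta=N^{-1/2}\log N$, with probability tending to one.

For the converse, use Theorem 6.1(b) with $\delta=N^{-1/2}/10$. The two distributions of the sample are within $\sqrt N\,\mathrm{Hel}(T,T^*)\le0.1$ in total variation. Thus any estimator errs by at least half the separation, with probability at least $0.45$, under one of them. This is Le Cam's two point argument.

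It remains to evaluate $\Lambda$. For either choice of $\delta$, Kolmogorov's estimate $u_n\sim2/(\sigma^2n)$ gives $\Lambda\sim(2/\sigma^2)\log\log N$ in the critical case. In the supercritical case $\Lambda\sim\log(1/\pi)\sqrt{\log N/\log(1/\gamma)}$. Finally, $P(Y>c\Lambda)\asymp\Lambda^{1-A}$. ∎

*Remark 6.1.* The lower bounds require polynomially large $p_k$. We have not determined the rates for lighter tails, or for determinate subcritical distributions.

## 7. Inhomogeneous Processes and Prophet Values

Let $Y$ and $Y^*$ be twins. By Theorem 3.1(a), $\pi=1$. The reward $X$ that Assaf et al. attach to $Y$ has distribution function $g'$ on $[0,1)$ and its remaining mass at 1. It satisfies $E[X\vee a]=g(a)$ for $0\le a\le1$. Define $X^*$ in the same way.

**Theorem 7.1.** *Let $Y$ and $Y^*$ be twins.*

*(a) Every inhomogeneous Galton–Watson process in which each generation reproduces according to $Y$ or $Y^*$ is extinct by generation $n$ with probability $q_n$.*

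*(b) Every sequence of $n$ independent rewards, each distributed as $X$ or as $X^*$, has optimal stopping value $q_n$.*

*(c) For some $n$, the prophet values $E\max(X_1,\dots,X_n)$ and $E\max(X_1^*,\dots,X_n^*)$ of the two i.i.d. sequences differ.*

*Proof.* The quantities in (a) and (b) both equal $g_1(g_2(\cdots g_n(0)))$, where each $g_i$ is $g$ or $g^*$. Each of these maps sends $q_r$ to $q_{r+1}$, so the composition equals $q_n$.

The prophet value of $X$ is $1-\int_0^1g'(x)^n\,dx$. These numbers, for all $n$, determine the distribution of the bounded variable $g'(U)$, where $U$ is uniform on $(0,1)$. They therefore determine the continuous nondecreasing function $g'$, and hence $g$. Since $g\ne g^*$, (c) follows. ∎

Thus the nonuniqueness found by Hill and Kertz persists among the rewards that come from branching processes, while the prophet values always identify the offspring distribution.

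## References

[1] Assaf, D., Goldstein, L. and Samuel-Cahn, E. (2000). An unexpected connection between branching processes and optimal stopping. *J. Appl. Probab.* **37**, 613–626. arXiv:math/0510587.

[2] Carleson, L. (1952). Sets of uniqueness for functions regular in the unit circle. *Acta Math.* **87**, 325–345.

[3] Farrington, C.P. and Grant, A.D. (1999). The distribution of time to extinction in subcritical branching processes: applications to outbreaks of infectious disease. *J. Appl. Probab.* **36**, 771–779.

[4] Hill, T.P. and Kertz, R.P. (1982). Comparisons of stop rule and supremum expectations of i.i.d. random variables. *Ann. Probab.* **10**, 336–345.

[5] Karlin, S. and Studden, W.J. (1966). *Tchebycheff Systems*. Interscience, New York.

[6] Lin, G.D. (1997). On the moment problems. *Statist. Probab. Lett.* **35**, 85–90.

[7] Moitra, A. and Saks, M. (2013). A polynomial time algorithm for lossy population recovery. *Proc. 54th IEEE FOCS*, 110–116.

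[8] Pedersen, H.L. (1998). On Krein's theorem for indeterminacy of the classical moment problem. *J. Approx. Theory* **95**, 90–100.

[9] Polyanskiy, Y., Suresh, A.T. and Wu, Y. (2017). Sample complexity of population recovery. *Proc. COLT 2017*. arXiv:1702.05574.

[10] Rudin, W. (1987). *Real and Complex Analysis*, 3rd ed. McGraw-Hill, New York.

[11] Shohat, J.A. and Tamarkin, J.D. (1943). *The Problem of Moments*. American Mathematical Society, New York.
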